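\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{application}[theorem]{Application}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Hy}{\mathbb H}
\newcommand{\X}{\mathcal X}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\numberwithin{equation}{section}

\begin{document}

\title{The infimum of the bienergy on closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the bienergy has infimum zero in every homotopy class of maps from a closed surface to a closed Riemannian manifold. Thus a minimizer exists exactly when the class contains a harmonic map. First, we show that any element of the second homotopy group of the target can be attached to a map at arbitrarily small cost in bienergy, by sharing the stress of a geodesic neck among many bubbles. We then exhibit a class in which every minimizing sequence has unbounded energy.
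\end{abstract}

\maketitle

\section{Introduction}

Eells and Sampson proposed in~\cite{ES} to look for preferred representatives of a homotopy class among the critical points of functionals of higher order than the energy $E(\phi)=\frac12\int_M|d\phi|^2\,v_g$. The need for them appears already on surfaces, since no map of degree $\pm1$ from a torus to a two-sphere is harmonic~\cite{EW}. The first of these functionals is the {\it bienergy} of $\phi:(M,g)\to(N,h)$,
$$
E_2(\phi)=\frac12\int_M|\tau(\phi)|^2\,v_g,\qquad \tau(\phi)=\trace\nabla d\phi .
$$
Its critical points are called {\it biharmonic}, and {\it proper} if they are not harmonic.

One can vary either the metric or the map. Loubeau, Montaldo and Oniciuc~\cite{LMO} showed that the variation of the domain metric gives Jiang's stress-energy tensor $S_2$~\cite{J}, and that on a surface $S_2$ vanishes only for harmonic maps. We deal here with the variation of the map, and with the question which motivated the theory (see~\cite[\S8]{EL}): can minimizing $E_2$ in a homotopy class produce a map which is not harmonic?

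On a surface there is reason to expect that it can. Shrinking a map by a factor $r$ multiplies its bienergy by $r^{-2}$, so the scaling which makes infima vanish on spheres of dimension at least five (see~\cite{BNO} for a variant) works in the wrong direction. Lemaire~\cite{L2} found nevertheless that the infimum is zero for maps of degree one from a flat torus to the round sphere, and Branding, Montaldo, Oniciuc and Ratto~\cite{BMOR} extended this example to energies of higher order. In that example the whole class is carried by one harmonic sphere, which is concentrated at a point.

We settle the question on closed surfaces, for all closed targets. Theorem~\ref{thm:main} states that
$$
\inf\{E_2(\phi):\phi\in\mathcal C\}=0
$$
for {\it every} homotopy class $\mathcal C$ and {\it all} metrics on the domain and the target. In particular, no proper biharmonic map from a closed surface minimizes the bienergy in its class.

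This does not follow by gluing the harmonic spheres of Sacks and Uhlenbeck~\cite{SU}. These generate $\pi_2(N)$, but they may lie far apart and must then be joined by necks. Qing and Tian~\cite{QT} proved that necks cannot form when $E$ and $E_2$ stay bounded, a fact used by Chen and Li~\cite{CL} to force singularities of the harmonic map flow. In Theorem~\ref{thm:gap} we exhibit a class in which $E_2$ has a positive lower bound on every set $\{E\le\Lambda\}$. Any proof of Theorem~\ref{thm:main} must therefore let the energy go to infinity.

The idea of the construction is best seen through the stress-energy tensor of Baird and Eells~\cite{BE},
$$
S=\tfrac12|d\phi|^2g-\phi^*h,\qquad \Div S=-\langle\tau(\phi),d\phi\rangle .
$$
A neck running along a geodesic has $S\ne0$, while a harmonic sphere has $S=0$. The difference must be absorbed by the tension field at the inner end of the neck, where the bienergy is most expensive. If the sphere is replaced by its $n$-fold branched cover, each sheet receives one $n$-th of the flux of the neck. As $S$ is quadratic, the total cost turns out to be of order $1/n$. Two such configurations, of multiplicities $n+1$ and $-n$, add up to the original class.

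Section~\ref{sec:prime} prepares the ground, and Section~\ref{sec:pen} constructs one sheet by a penalized minimization, so that no nondegeneracy of harmonic spheres is needed. Section~\ref{sec:main} proves the main theorem and Section~\ref{sec:gap} treats bounded energy. Our results say nothing about critical points which are not minimizers. Apart from Application~\ref{app:sub}, they also leave open the case of domains of dimension at least three.

\medskip
\noindent{\it Conventions}. Manifolds are connected, and surfaces need not be orientable. The target $N$ is closed and isometrically embedded in some $\R^K$. We fix $\sigma>0$ such that the nearest point projection $\Pi$ onto $N$ is smooth within distance $2\sigma$ of $N$. The open disc in $\C$ of centre $a$ and radius $r$ is $D_r(a)$, with $D_r=D_r(0)$ and $D=D_1$, and $\Sp^2=\C\cup\{\infty\}$. For a map $w$ from a domain of $\C$, $\tau(w)$ is the component of $4w_{z\bar z}$ tangent to $N$. We write $E(w;U)$ and $E_2(w;U)$ for the integrals over $U$. The letter $C$ denotes constants, which may depend on $N$ and on the homotopy class under study.

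\section{Prime classes and maps of almost least energy}
\label{sec:prime}

Fix $q\in N$. Let $\X$ be the set of maps $w\in W^{1,2}_{\rm loc}(\C,\R^K)$ which take values in $N$ almost everywhere and are equal to $q$ outside some disc. Choose $\rho\in C_c^\infty(D)$ with $\rho\ge0$ and $\int\rho=1$, and put
$$
w_r(a)=\int\rho(z)\,w(a+rz),\qquad
\Theta(w;a,r)=\int\rho(z)\,|w(a+rz)-w_r(a)|^2 .
$$
We abbreviate $\Theta(w)=\Theta(w;0,1)$. This quantity is bounded in terms of $N$ alone, and $\Theta^{1/2}$ is a seminorm. By the Poincar\'e inequality, there is a constant $C_0$ such that
\begin{equation}\label{eq:poincare}
\dist(w_r(a),N)^2\le\Theta(w;a,r)\le C_0\,E(w;D_r(a)).
\end{equation}

Call $r_0>0$ {\it admissible} for $w$ if $\Theta(w;a,r)\le\sigma^2$ for all $a\in\C$ and all $r\le r_0$. By~\eqref{eq:poincare}, all small $r_0$ are admissible. For $0<r\le r_0$, the smooth maps $\Pi\circ w_r$ are homotopic to each other and define a class $[w]\in\pi_2(N,q)$. This is the usual class if $w$ is continuous, and it is unchanged by the substitutions $z\mapsto a+rz$. Moreover, $\Pi\circ w_r\to w$ in $W^{1,2}$ as $r\to0$. This construction is due to Schoen and Uhlenbeck~\cite{ScU}; see also~\cite{BN}.

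\begin{lemma}\label{lem:class}
\begin{itemize}
\item[a)] Let $w^k\in\X$ be equal to $q$ outside a fixed disc, have a common admissible radius, and converge in $L^2_{\rm loc}$ to $w\in\X$. Then $[w^k]=[w]$ for large $k$.
\item[b)] If $[w]\ne0$, then $\Theta(w;a,r)>\sigma^2$ for some $a$ and $r$.
\end{itemize}
\end{lemma}

\begin{proof}
a) The common radius $r_0$ is admissible for $w$, and $w^k_{r_0}\to w_{r_0}$ uniformly.

b) Otherwise every radius is admissible. As $w_r\to q$ uniformly when $r\to\infty$, this gives $[w]=0$.
\end{proof}

By~\eqref{eq:poincare}, a sequence converging strongly in $W^{1,2}$ has a common admissible radius, so a) applies to it. For $\beta\in\pi_2(N,q)$, define
$$
\|\beta\|=\inf\{E(w):w\in\X,\ [w]=\beta\}.
$$
From b) and~\eqref{eq:poincare} we get $\|\beta\|\ge\varepsilon_0:=\sigma^2/C_0$ whenever $\beta\ne0$.

Recall that the free homotopy classes of maps $\Sp^2\to N$ are the orbits of $\pi_1(N,q)$ in $\pi_2(N,q)$.

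\begin{lemma}\label{lem:neck}
Let $\psi:\Sp^2\to N$ be a Lipschitz map whose free homotopy class contains $\beta$. There is $C_2=C_2(\psi,\beta)$ such that, for all large $L$, some $\psi^L\in\X$ satisfies
$$
[\psi^L]=\beta,\qquad \psi^L=\psi\ \text{ on }D,\qquad \psi^L=q\ \text{ outside }D_{e^L},
$$
and $E(\psi^L)\le E(\psi)+C_2/L$. In particular, $\|\beta\|$ is the infimum of the energy in the free homotopy class of $\beta$.
\end{lemma}

\begin{proof}
Choose a smooth path $\gamma:[0,1]\to N$ from $\psi(\infty)$ to $q$ which carries the class of $\psi$ to $\beta$, and put $R=e^L$. Near infinity, $|\psi-\psi(\infty)|\le C|z|^{-1}$ and $|d\psi|\le C|z|^{-2}$. So a cut-off followed by $\Pi$ makes $\psi$ constant for $|z|\ge2\sqrt R$, leaves it unchanged for $|z|\le\sqrt R$, and adds at most $C/R$ to the energy. On $2\sqrt R\le|z|\le R$, run through $\gamma$ with a parameter affine in $\log|z|$. This adds at most $C/L$.
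\end{proof}

We call $\beta\ne0$ {\it prime} if
$$
\|\beta_1\|+\|\beta_2\|\ge\|\beta\|+\tfrac12\varepsilon_0
\quad\text{whenever }\beta=\beta_1+\beta_2,\ \ \beta_1,\beta_2\ne0 .
$$
The next lemma is due to Sacks and Uhlenbeck.

\begin{lemma}[\cite{SU}]\label{lem:SU}
The prime classes generate $\pi_2(N,q)$. If $\beta$ is prime, its free homotopy class contains a smooth map $\psi$ with $E(\psi)=\|\beta\|$.
\end{lemma}

\begin{proof}
A nonzero class which is not prime is the sum of two classes of norm less than $\|\beta\|-\varepsilon_0/2$, and the first assertion follows by induction. By~\cite[Lemma~5.4]{SU}, either the free class of $\beta$ contains an energy minimizing harmonic map or, for every $\delta>0$, one can write $\beta=\beta_1+\beta_2$ with $\beta_1,\beta_2\ne0$ and $\|\beta_1\|+\|\beta_2\|<\|\beta\|+\delta$. For a prime class, the second alternative is excluded.
\end{proof}

The cut-and-paste argument of~\cite{SU} has the following quantitative form.

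\begin{lemma}\label{lem:cut}
Let $\beta$ be prime. There are $\kappa_0,C_1>0$ with the following property. If $0<\kappa\le\kappa_0$, $[w]=\beta$, $E(w)\le\|\beta\|+\kappa$ and $r_2\ge e^{1/\kappa}r_1>0$, then, for every $a\in\C$,
$$
\min\big\{E(w;D_{r_1}(a)),\ E(w;\C\setminus D_{r_2}(a))\big\}\le C_1\kappa .
$$
\end{lemma}

\begin{proof}
By approximation, it is enough to consider smooth $w$ with $E(w)\le\|\beta\|+2\kappa$. For some $r\in(r_1,r_2)$, the loop $c(\theta)=w(a+re^{i\theta})$ satisfies
$$
\int_0^{2\pi}|c'|^2\,d\theta\le\frac{2E(w)}{\log(r_2/r_1)}\le C\kappa .
$$
Its harmonic extension to $D_r(a)$, as a map into $\R^K$, has Dirichlet integral at most $\int|c'|^2$. It takes values in the convex hull of $c$, which lies within distance $\sigma$ of $N$ if $\kappa_0$ is small. Composing with $\Pi$, we obtain a filling $k:D_r(a)\to N$ of $c$ with $E(k)\le C\kappa$.

Let $\iota$ be the inversion in $\partial D_r(a)$. Define $w'$ to be $w$ inside this circle and $k\circ\iota$ outside, and $w''$ to be $k$ inside and $w$ outside. Both are Lipschitz maps on $\Sp^2$. We have $\beta=\beta'+\beta''$, where $\beta''=[w'']$ and $\beta'$ lies in the free class of $w'$. By Lemma~\ref{lem:neck},
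$$
\|\beta'\|+\|\beta''\|\le E(w')+E(w'')=E(w)+2E(k)\le\|\beta\|+C\kappa .
$$
If $C\kappa_0<\varepsilon_0/2$, one of $\beta'$, $\beta''$ vanishes. When $\beta''=0$, we have $E(w')\ge\|\beta\|$, hence $E(w;\C\setminus D_{r_2}(a))\le E(w'')\le C\kappa$. When $\beta'=0$, we find in the same way $E(w;D_{r_1}(a))\le E(w')\le C\kappa$.
\end{proof}

As a consequence, a map of almost least energy which oscillates on the unit disc cannot also concentrate at a small scale.

\begin{proposition}\label{prop:nonconc}
Let $\beta$ be prime and $\eta>0$. There are $\varepsilon_*>0$ and $r_*\in(0,1)$ such that $r_*$ is admissible for every $w\in\X$ with
$$
[w]=\beta,\qquad E(w)\le\|\beta\|+\varepsilon_*,\qquad \Theta(w)\ge\eta .
$$
\end{proposition}

\begin{proof}
Take a small $\kappa$, and put $\varepsilon_*=\kappa$, $r_*=e^{-2/\kappa}$ and $r_2=e^{-1/\kappa}$. Fix $a\in\C$ and suppose that $E(w;\C\setminus D_{r_2}(a))\le C_1\kappa$. Let $\hat w$ be equal to $w$ outside $D_{r_2}(a)$, and be extended inside by inversion. Then $E(\hat w)\le2C_1\kappa$, so
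$$
\Theta(w)^{1/2}\le\Theta(\hat w)^{1/2}+\Big(\int\rho\,|w-\hat w|^2\Big)^{1/2}
\le(2C_0C_1\kappa)^{1/2}+Cr_2 .
$$
For small $\kappa$, this contradicts $\Theta(w)\ge\eta$. Hence Lemma~\ref{lem:cut} gives $E(w;D_{r_*}(a))\le C_1\kappa$ for every $a$. We conclude by~\eqref{eq:poincare}, provided $C_0C_1\kappa\le\sigma^2$.
\end{proof}

\section{The Euler-Lagrange equation of a penalized energy}
\label{sec:pen}

Throughout this section $\beta$ is prime. We look for a representative of $\beta$ on the disc of radius $e^L$, with a bubble of unit size and a tension field of order $L^{-2}$. The neck may have energy of order $L^{-1}$, and the gain of one power of $L$ is the essential point.

Let $\psi$ be given by Lemma~\ref{lem:SU}. It is not constant, so after a substitution $z\mapsto a+rz$ we may assume that $\Theta(\psi)>0$. Put
$$
\eta=\min\{\Theta(\psi),\sigma^2/2\}.
$$
Take $C_2$ from Lemma~\ref{lem:neck} and $\varepsilon_*,r_*$ from Proposition~\ref{prop:nonconc}, and define
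$$
b=\log(3/r_*),\qquad A=4b(C_2+1)/\eta .
$$
For a large parameter $\ell$, consider the functional
$$
F(w)=E(w)-\mu\,\Theta(w),\qquad \mu=A/\ell^2 .
$$
For $L\in[\ell,2\ell]$, let $m(L)$ be its infimum on
$$
\X_L=\{w\in\X:\ [w]=\beta,\ \ w=q\text{ outside }D_{e^L},\ \ \Theta(w)\ge\eta\}.
$$
We take $\ell$ so large that $\mu\Theta\le1/\ell$ on $\X$, $(C_2+2)/\ell\le\varepsilon_*$, $\ell\ge b$, and Lemma~\ref{lem:neck} applies for $L\ge\ell$. Since $\psi^L\in\X_L$,
\begin{equation}\label{eq:m}
\|\beta\|-\frac1\ell\le m(L)\le\|\beta\|+\frac{C_2}{\ell}.
\end{equation}
The study of this problem takes two lemmas.

\begin{lemma}\label{lem:exist}
For every $L\in[\ell,2\ell]$, the infimum $m(L)$ is attained. Every minimizer satisfies $E(w)\le\|\beta\|+(C_2+1)/\ell$.
\end{lemma}

\begin{proof}
By~\eqref{eq:m}, the terms of a minimizing sequence eventually have energy at most $\|\beta\|+(C_2+2)/\ell$. So, by Proposition~\ref{prop:nonconc}, $r_*$ is admissible for them. A subsequence converges weakly in $W^{1,2}_{\rm loc}$ and strongly in $L^2_{\rm loc}$ to some $w\in\X$, and $[w]=\beta$ by Lemma~\ref{lem:class}. Under this convergence $\Theta$ is continuous and $E$ is lower semicontinuous. Thus $w\in\X_L$ and $F(w)=m(L)$. The energy bound follows from~\eqref{eq:m}.
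\end{proof}

The next argument is a discrete version of Struwe's monotonicity trick~\cite{St}.

\begin{lemma}\label{lem:interior}
For some $L\in[\ell,2\ell]$, there is a minimizer $w\in\X_L$ with $\Theta(w)>\eta$.
\end{lemma}

\begin{proof}
Let $L\le2\ell-b$ and $R=e^L$, and suppose that a minimizer $w\in\X_L$ has $\Theta(w)=\eta$. By Lemma~\ref{lem:class}, there are $a$ and $r$ with $\Theta(w;a,r)>\sigma^2\ge2\eta$. As $r_*$ is admissible for $w$, we have $r>r_*$. The disc $D_r(a)$ must meet $D_R$, so $|a|\le R+r$. Therefore $\tilde w(z)=w(a+rz)$ is equal to $q$ outside the disc of radius
$$
\frac{R+|a|}{r}\le\frac{2R}{r_*}+1\le e^bR .
$$
Thus $\tilde w\in\X_{L+b}$, with $E(\tilde w)=E(w)$ and $\Theta(\tilde w)\ge2\eta$. This gives
\begin{equation}\label{eq:drop}
m(L+b)\le m(L)-\mu\eta .
\end{equation}

Put $J=\lfloor\ell/b\rfloor\ge\ell/(2b)$. If the lemma were false, \eqref{eq:drop} would hold for $L=\ell+jb$, $0\le j<J$. Adding these inequalities and using~\eqref{eq:m}, we would obtain
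$$
\frac{2(C_2+1)}{\ell}=\frac{A\eta}{2b\ell}\le J\mu\eta\le\frac{C_2+1}{\ell},
$$
which is absurd.
\end{proof}

We can now build the sheet announced in the introduction.

\begin{theorem}\label{thm:sheet}
Let $\beta$ be prime. There is a constant $C$ such that, for some arbitrarily large values of $L$, there exists $w\in\X$ of class $\beta$ with the following properties, where $R=e^L$:
\begin{itemize}
\item[a)] $w$ is smooth in $D_R$ and equal to $q$ outside $D_R$;
\item[b)] $\tau(w)=0$ in $D_R\setminus D$, and $|\tau(w)|\le CL^{-2}$ in $D$;
\item[c)] $E(w;\C\setminus D_{\sqrt R})\le C/L$.
\end{itemize}
\end{theorem}

\begin{proof}
Take $L$ and $w$ from Lemma~\ref{lem:interior}, and let $\xi\in C_c^\infty(D_R,\R^K)$. For small $t$, the maps $\Pi(w+t\xi)$ are of class $\beta$ by Lemma~\ref{lem:class}, and they satisfy $\Theta>\eta$. So they belong to $\X_L$. Differentiating $F$ at $t=0$, we find that $w$ is a weak solution in $D_R$ of
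\begin{equation}\label{eq:EL}
\tau(w)=-2\mu\,\rho\,(w-\bar w)^\top,\qquad \bar w=\int\rho\,w ,
\end{equation}
where $\top$ denotes the projection onto $T_wN$.

In dimension two, a $W^{1,2}$ solution of $\tau(w)=f$ with $f\in L^p$, $1<p<2$, belongs to $W^{2,p}_{\rm loc}$ (\cite{R} and~\cite[Theorem~1.1]{ST}). The right-hand side of~\eqref{eq:EL} is a bounded smooth function of $(z,w)$. So $dw\in L^s_{\rm loc}$ for all $s<\infty$, and linear elliptic theory shows that $w$ is smooth in $D_R$. Since $\mu\le4A/L^2$ and $\rho$ is supported in $D$, b) follows.

Finally, apply Lemma~\ref{lem:cut} with $a=0$, $r_1=1$, $r_2=\sqrt R$ and $\kappa=2(C_2+1)/L$. By~\eqref{eq:poincare}, $E(w;D)\ge\eta/C_0$, and this exceeds $C_1\kappa$ when $\ell$ is large. Hence $E(w;\C\setminus D_{\sqrt R})\le C_1\kappa$.
\end{proof}

\section{Vanishing of the infimum and applications}
\label{sec:main}

For $\beta\in\pi_2(N,q)$, let $\B(\beta)$ be the infimum of $E_2(v)$ over the smooth maps $v:\C\to N$ of class $\beta$ which are equal to $q$ outside a compact subset of $D$. Complex conjugation shows that $\B(-\beta)=\B(\beta)$. Placing rescaled copies of two maps in the discs $D_{1/2}(\pm\frac12)$, we obtain
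\begin{equation}\label{eq:sum}
\B(\beta_1+\beta_2)\le4\big(\B(\beta_1)+\B(\beta_2)\big).
\end{equation}

We shall use the small energy estimate for harmonic maps (\cite[Proposition~3.1]{SU} and Schauder theory). There is $\varepsilon_1>0$ such that a smooth harmonic map $u:D_r(a)\to N$ with $E(u)\le\varepsilon_1$ satisfies
\begin{equation}\label{eq:eps}
r|du|+r^2|\partial^2u|\le C\,E(u)^{1/2}\quad\text{on }D_{r/2}(a).
\end{equation}

\begin{lemma}\label{lem:cover}
Let $\beta$ be prime. There are constants $C$ and $T_0$ with the following property. If $T\ge T_0$, $L$ is one of the values given by Theorem~\ref{thm:sheet}, and $n$ is an integer with $L/(2T)\le n\le L/T$, then
$$
\B(n\beta)\le C\Big(\frac1T+\frac{e^{4T}}{L}\Big).
$$
\end{lemma}

\begin{proof}
Let $w$ and $R=e^L$ be as in Theorem~\ref{thm:sheet}, and put
$$
v(\zeta)=w(z),\qquad z=R\zeta^n .
$$
This map is smooth in $D$ and equal to $q$ outside $D$. We have $\tau(v)=|z'|^2\,\tau(w)$, and
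$$
|z'|=nR^{1/n}|z|^{1-1/n}\le ne^{2T}\quad\text{where }|z|\le1 .
$$
As $\zeta\mapsto z$ has degree $n$, and $\tau(w)$ is supported in $D$,
\begin{equation}\label{eq:cost}
\int_D|\tau(v)|^2=n\int_{D}|\tau(w)|^2\,|z'|^2
\le C\,\frac{n^3e^{4T}}{L^4}\le C\,\frac{e^{4T}}{L}.
\end{equation}

It remains to make $v$ constant near $\partial D$. If $T\ge3$, then $|\zeta|>1/4$ implies $|z|>R\,4^{-n}\ge\sqrt R$. Hence $v$ is harmonic for $1/4<|\zeta|<1$, and
\begin{equation}\label{eq:outer}
E\big(v;\{|\zeta|>1/4\}\big)\le Cn/L\le C/T .
\end{equation}
We choose $T_0$ so that this is less than $\varepsilon_1$.

For $1/2\le|a|<1$, put $d=1-|a|$. Let $U_a$ be the convex hull of $D_{d/2}(a)$ and its translate by $2d\,a/|a|$. Then $U_a\subset\{|\zeta|>1/4\}$, and $v=q$ on the translated disc. By the Poincar\'e inequality, the mean of $|v-q|^2$ on $U_a$ is at most $CE(v;U_a)$. By~\eqref{eq:eps}, the oscillation of $v$ on $D_{d/4}(a)$ is at most $CE(v;U_a)^{1/2}$. Therefore
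\begin{equation}\label{eq:sup}
|v(a)-q|\le C\,E(v;U_a)^{1/2}\le CT^{-1/2}.
\end{equation}
The middle term tends to zero as $|a|\to1$. So $v$ and $w$ are continuous on $\C$, and $[v]=n\beta$.

Fix a smooth function $0\le\chi\le1$, equal to $1$ on $D_{1/2}$ and to $0$ outside $D_{3/4}$, and put
$$
\hat v=\Pi\big(q+\chi\,(v-q)\big).
$$
For $T_0$ large, \eqref{eq:sup} shows that $\hat v$ is well defined and homotopic to $v$, through the projection of the linear homotopy. It is smooth, equal to $v$ on $D_{1/2}$ and equal to $q$ outside $D_{3/4}$. On the annulus in between, \eqref{eq:eps}, \eqref{eq:outer} and~\eqref{eq:sup} bound the $C^2$ norm of $v-q$ by $CT^{-1/2}$, so $|\tau(\hat v)|\le CT^{-1/2}$ there. Together with~\eqref{eq:cost}, this proves the lemma.
\end{proof}

\begin{proposition}\label{prop:zero}
For every $\beta\in\pi_2(N,q)$, we have $\B(\beta)=0$.
\end{proposition}

\begin{proof}
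By~\eqref{eq:sum} and $\B(-\beta)=\B(\beta)$, the zero set of $\B$ is a subgroup. So, by Lemma~\ref{lem:SU}, we may assume that $\beta$ is prime. For $L\ge4T$, the interval $[L/(2T),L/T]$ contains two consecutive integers $n$ and $n+1$. Then
$$
\B(\beta)\le4\big(\B((n+1)\beta)+\B(-n\beta)\big)\le C\Big(\frac1T+\frac{e^{4T}}{L}\Big).
$$
Let first $L\to\infty$, then $T\to\infty$.
\end{proof}

Let $\phi:M^2\to N$ be a map, $p\in M$ and $\beta\in\pi_2(N,\phi(p))$, and orient a disc around $p$. We denote by $\phi\#\beta$ a map obtained by making $\phi$ constant near $p$ and inserting there a representative of $\beta$. A continuous map which agrees with $\phi$ outside the disc is homotopic, relative to the complement of the disc, to $\phi\#\beta$ for some $\beta$.

\begin{theorem}\label{thm:local}
Let $\phi:(M^2,g)\to(N,h)$ be smooth, $p$ an interior point of $M$, $\beta\in\pi_2(N,\phi(p))$ and $\varepsilon>0$. There are an arbitrarily small disc $U$ around $p$ and a smooth map $\phi'$, equal to $\phi$ outside $U$ and homotopic to $\phi\#\beta$ relative to $M\setminus U$, such that
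$$
E_2(\phi';U)<\varepsilon .
$$
\end{theorem}

\begin{proof}
Take an isothermal coordinate $z$ centred at $p$ and compatible with the chosen orientation. Near $p$, the bienergies for $g$ and for $|dz|^2$ are comparable. Put $q=\phi(p)$, and fix a smooth function $0\le k\le1$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For large $t$, let
$$
\chi=k(-t^{-1}\log|z|),\qquad f=q+\chi\,(\phi-q),\qquad\phi_t=\Pi\circ f .
$$
Then $\phi_t=\phi$ outside $U=D_{e^{-t}}$, and $\phi_t=q$ on $D_{e^{-2t}}$. On the annulus in between,
$$
|\phi-q|\le C|z|,\qquad |d\chi|\le\frac{C}{t|z|},\qquad|\partial^2\chi|\le\frac{C}{t|z|^2},
$$
with constants depending on $\phi$. Hence $|df|\le C$ and $|\tau(\phi_t)|\le C+C/(t|z|)$, so that
$$
E_2(\phi_t;U)\le C\big(e^{-2t}+1/t\big).
$$
Fix $t$ for which this is less than $\varepsilon/2$. On $D_{e^{-2t}}$, replace $\phi_t$ by $v(e^{2t}z)$, where $v$ is a competitor for $\B(\beta)$. This adds at most $Ce^{4t}E_2(v)$, which can be made less than $\varepsilon/2$ by Proposition~\ref{prop:zero}.
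\end{proof}

The main result follows.

\begin{theorem}\label{thm:main}
Let $(M^2,g)$ be a closed surface and $(N,h)$ a closed Riemannian manifold. Every homotopy class of maps from $M$ to $N$ contains smooth maps of arbitrarily small bienergy.
\end{theorem}

\begin{proof}
Let $\phi_0$ belong to the class. There is a smooth harmonic map $u:M\to N$ whose restriction to the $1$-skeleton of $M$ is homotopic to that of $\phi_0$. This is the classical existence theorem for a prescribed action on the fundamental group \cite{L1,SU,SY}; see~\cite{W} for a form which does not require orientability.

The complement of an open disc around a point $p$ deformation retracts onto a graph. So the restrictions of $u$ and $\phi_0$ to this complement are homotopic. By the homotopy extension property, $\phi_0$ is homotopic to a map which agrees with $u$ outside the disc, hence to $u\#\beta$ for some $\beta\in\pi_2(N,u(p))$. As $\tau(u)=0$, Theorem~\ref{thm:local} gives a map in this class with $E_2<\varepsilon$.
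\end{proof}

\begin{corollary}
A homotopy class of maps from a closed surface to a closed manifold contains a minimizer of the bienergy if and only if it contains a harmonic map. In that case the minimizers are exactly the harmonic maps of the class.
\end{corollary}

\begin{remark}
For $2\le s<\infty$, the computation~\eqref{eq:cost} gives $\int_D|\tau(v)|^s\le C(s,T)/L$, and the cut-off contributes at most $CT^{-s/2}$. So Proposition~\ref{prop:zero} holds for every finite $L^s$ norm of the tension field. The same is true of Theorem~\ref{thm:main} when $M=\Sp^2$, because $u$ can then be taken constant.
\end{remark}

We give two applications.

\begin{application}
Let $M$ be a compact surface with boundary. Fix a map near $\partial M$, and consider the homotopy classes of its extensions, relative to a neighbourhood of $\partial M$. If two such classes have the same restriction to the complement of an interior point, each is obtained from any member of the other by an operation $\#\beta$. By Theorem~\ref{thm:local}, the bienergy has the same infimum in both. For a disc, the infimum is thus the same in all relative classes.
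\end{application}

\begin{application}\label{app:sub}
Let $\pi:P\to M^2$ be a harmonic, horizontally conformal submersion between closed manifolds, with dilation $\lambda$. For every $\phi:M\to N$, we have $\tau(\phi\circ\pi)=\lambda^2\,\tau(\phi)\circ\pi$ (see~\cite{BW}). Integration along the fibres gives $E_2(\phi\circ\pi)\le CE_2(\phi)$, with $C$ depending only on $\pi$. So the bienergy has infimum zero in every class of maps $P\to N$ which factors through $\pi$. This applies, for instance, to the Hopf map $\Sp^3\to\Sp^2$, and to holomorphic submersions from closed K\"ahler manifolds onto Riemann surfaces.
\end{application}

\section{The case $E\le\Lambda$}
\label{sec:gap}

The maps constructed above have energy of order $n$, which tends to infinity. We now show that unbounded energy cannot be avoided. Connected sums of three-manifolds were used by Chen and Li~\cite{CL}, who proved that, under a given energy bound, connected unions of harmonic spheres represent only finitely many homotopy classes. Here we need a single class which is missed at all energies.

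We rely on the following consequence of the theorem of Qing and Tian.

\begin{theorem}[\cite{QT}]\label{thm:QT}
Let $\phi_k:\Sp^2\to N$ be smooth maps of bounded energy with $E_2(\phi_k)\to0$. Along a subsequence, the images $\phi_k(\Sp^2)$ converge in the Hausdorff distance to a connected set, which is the union of the images of finitely many harmonic maps $\Sp^2\to N$.
\end{theorem}

Let $X=\Hy^3/\Gamma$ be a closed hyperbolic three-manifold of injectivity radius at least $50$; such manifolds exist by residual finiteness. Fix $x_0\in X$, and let $N$ be the double of $X\setminus B(x_0,1)$. Give $N$ any smooth metric which is the hyperbolic one outside $B(x_0,2)$ in both copies. Denote by $V_t\subset N$ the union of the two copies of $B(x_0,t)\setminus B(x_0,1)$. For $1<t<50$, it is diffeomorphic to $\Sp^2\times(-1,1)$.

The universal cover $\widetilde N$ is a tree of {\it pieces}, glued along their boundary spheres. Each piece is a copy of $\Hy^3$ with the unit balls around the lifts of $x_0$ removed. We call these lifts {\it centres}. Their mutual distances are at least $100$.

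\begin{lemma}\label{lem:half}
Every finite nonempty set $Z$ of centres contains a point $k_0$ for which there is a half-space $P\subset\Hy^3$, at distance $30$ from $k_0$, containing the balls $B(k,4)$, $k\in Z\setminus\{k_0\}$.
\end{lemma}

\begin{proof}
We may assume that $Z$ has at least two points. Fix $o\in Z$, and let $k_0\in Z$ be farthest from $o$. For $k\in Z\setminus\{k_0\}$, put $d=\dist(k,k_0)\ge100$, and let $\theta$ be the angle at $k_0$ between $o$ and $k$. Since $\dist(o,k)\le\dist(o,k_0)$, the law of cosines gives $\cos\theta\ge\tanh(d/2)$. The projection of $k$ onto the ray from $k_0$ through $o$ is therefore at a distance $t$ from $k_0$ such that
$$
\tanh t=\tanh d\,\cos\theta\ge\tanh100\,\tanh50>\tanh40 .
$$
The half-space whose boundary is orthogonal to this ray at distance $30$ from $k_0$, and which does not contain $k_0$, has the required property.
\end{proof}

\begin{proposition}\label{prop:confine}
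Every nonconstant harmonic map $\Sp^2\to N$ has its image in $V_{10}$.
\end{proposition}

\begin{proof}
Let $\omega:\Sp^2\to\widetilde N$ be a lift. It is weakly conformal, as is every harmonic two-sphere. Consider a piece $Y$ met by $\omega$, and let $Z$ be the finite set of centres $k$ such that $\omega(\Sp^2)$ meets $Y\cap\overline B(k,2)$. This set is not empty, for otherwise $\omega$ would be a nonconstant harmonic map into $\Hy^3$. Take $k_0$ and $P$ from Lemma~\ref{lem:half}, and define on $Y$
$$
r=\dist(\cdot,k_0),\qquad s=\dist(\cdot,P),\qquad f=e^{-(r-2)/2}+e^{-(s-1)/2},
$$
the distances being those of $\Hy^3$.

The set
$$
\Omega=\omega^{-1}\big(Y\cap\{r>2,\ s>1\}\big)
$$
is open, different from $\Sp^2$, and mapped into the region where the metric is hyperbolic. There, each of the functions $t=r$ and $t=s$ satisfies $\Hess t=c\,(h-dt^2)$, with $c=\coth r$ and $c=\tanh s$ respectively. In both cases $c>1/2$. On a two-plane where the restriction of $dt$ has squared norm $\nu\le1$, the trace of $\Hess e^{-t/2}$ is
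$$
e^{-t/2}\Big(\frac{\nu}{4}-\frac c2(2-\nu)\Big)\le e^{-t/2}\Big(\frac14-\frac c2\Big)<0 .
$$
Since $\omega$ is harmonic and weakly conformal, $f\circ\omega$ is superharmonic on $\Omega$. On $\partial\Omega$ we have $r\circ\omega=2$ or $s\circ\omega=1$, so $f\circ\omega\ge1$ there, and hence on all of $\Omega$.

On the sphere $\{r=10\}$, however, $s\ge20$ and $f<1$. So $\omega$ misses this sphere, which separates $\widetilde N$. As $k_0\in Z$ and $\omega(\Sp^2)$ is connected, $\omega(\Sp^2)\cap Y\subset B(k_0,10)$.

The image can thus leave $Y$ only through the boundary sphere around $k_0$. If it does, the same argument applies in the adjacent piece, where the distinguished centre must be the one at this same sphere. Therefore $\omega(\Sp^2)$ lies in one lift of $V_{10}$.
\end{proof}

\begin{theorem}\label{thm:gap}
There is a homotopy class $\mathcal C$ of maps $\Sp^2\to N$ such that the function
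$$
I(\Lambda)=\inf\{E_2(\phi):\phi\in\mathcal C,\ E(\phi)\le\Lambda\}
$$
is positive for every $\Lambda$, and tends to zero as $\Lambda\to\infty$. In particular, $\mathcal C$ contains no harmonic map, and the energy tends to infinity along every minimizing sequence for the bienergy.
\end{theorem}

\begin{proof}
For each boundary sphere of a piece, there is a properly embedded line in $\widetilde N$ which crosses it once and meets no other boundary sphere. Intersection numbers with these lines show that the boundary spheres define linearly independent classes in $H_2(\widetilde N;\mathbb Z)$. By the Hurewicz theorem, the sum of two different ones is represented by a map $\Sp^2\to\widetilde N$. Let $\mathcal C$ be the free homotopy class of its projection to $N$.

A map into $V_{11}$ lifts to a multiple of a single boundary sphere, and the deck transformations permute these spheres. So no map of $\mathcal C$ has its image in $V_{11}$, and none is homotopic to a constant.

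Suppose that $I(\Lambda)=0$, and take $\phi_k\in\mathcal C$ with $E(\phi_k)\le\Lambda$ and $E_2(\phi_k)\to0$. By Theorem~\ref{thm:QT} and Proposition~\ref{prop:confine}, the images subconverge either to a point or to a compact subset of $V_{10}$. For large $k$ in the subsequence, $\phi_k$ is then homotopic to a constant or has its image in $V_{11}$, a contradiction. The limit at infinity is Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
Along the harmonic map flow, $\frac{d}{dt}E=-2E_2$. So every smooth initial map $\phi\in\mathcal C$ develops a singularity, at a time not larger than $E(\phi)/\big(2I(E(\phi))\big)$. The maps of small bienergy given by Theorem~\ref{thm:main} therefore cannot be obtained by running this flow for a long time.
\end{remark}

\end{document}
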